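\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{\bf Ramification of the \\ Principal Minor Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the kernel of the Jacobian of the principal minor map at every square matrix.
This gives the nullspace of the Fisher information for nonsymmetric determinantal point
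processes, which was left open by Gartrell, Brunel, Dohmatob and Krichene.
We also find the singular locus of the variety of principal minors.
\end{abstract}

\section{Introduction}

The principal minor map takes an $n\times n$ matrix $A=(a_{ij})$ to the vector
$$ \varphi(A) \,=\, \bigl(\,\det(A_I) \,:\, \emptyset\neq I\subseteq [n]\,\bigr). $$
How much of $A$ can be recovered from $\varphi(A)$ is a classical question in matrix theory.
It is also a question in statistics. If $A$ is real and its principal minors are positive, then
\begin{equation}\label{eq:dpp}
 p_I \,=\, \det(A_I)/\det(A+{\rm Id}_n)
\end{equation}
is a probability distribution on the subsets of $[n]$, called a determinantal point process (DPP).
Symmetric matrices give only repulsion between items. Nonsymmetric ones also allow attraction.

This article solves the recovery problem to first order. We compute the kernel $\cN(A)$ of the
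Jacobian $d\varphi_A$ for all $A$. Since $\det(A_I)=p_I/p_\emptyset$, this kernel is the nullspace of
the Fisher information of the model (\ref{eq:dpp}). Principal minors are invariant under diagonal
similarity, so $\cN(A)$ always contains
$$ \cT(A) \,=\, \{\, DA-AD \,:\, D \hbox{ diagonal}\,\}. $$
This space has dimension $n-1$ if $A$ is {\em irreducible}, meaning that the digraph of its nonzero
entries is strongly connected. The generic rank of $d\varphi_A$ is $n^2-n+1$; see \cite{LS}.
We call an irreducible matrix {\em ramified} if $\cN(A)\neq\cT(A)$.

For the restriction of $\varphi$ to symmetric positive-definite matrices, Brunel, Moitra, Rigollet and
Urschel \cite{BMRU} found the kernel: it is nonzero only at block diagonal matrices.
Gartrell, Brunel, Dohmatob and Krichene \cite[Section 3]{GBDK} took up the nonsymmetric case.
They gave some necessary and some sufficient conditions for membership in $\cN(A)$, and they showed
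by examples that the symmetric answer does not carry over. They did not obtain a characterization.
In recent work of Gouri\'eroux and Lu \cite{GL}, asymptotic inference for these models rests on
assumptions about the rank of the Fisher information.

The fibers of $\varphi$ are understood as sets. A {\em cut} of $A$ is a bipartition $I\,|\,I^c$, with both
parts of size at least two, such that the blocks $A_{I,I^c}$ and $A_{I^c,I}$ have rank at most one.
Loewy \cite{Loe} described the fiber through an irreducible matrix without cuts. Matrices with cuts were
treated by Al Ahmadieh \cite{AlA} and by Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}.
However, a cut is neither necessary nor sufficient for ramification. The smallest case shows what
matters instead.

\begin{example}[$n=3$]\label{ex:three}
The principal minors carry the same information as the three entries $a_{ii}$, the three products
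$a_{ij}a_{ji}$, and the sum $c_++c_-$, where
$$ c_+=a_{12}a_{23}a_{31} \qquad\hbox{and}\qquad c_-=a_{21}a_{32}a_{13}. $$
Suppose that no off-diagonal entry is zero. The product $c_+c_-$ is known, so recovering $A$ up to
diagonal similarity means solving a quadratic equation with roots $c_+$ and $c_-$.
The Jacobian has rank $7$ if these roots are distinct and rank $6$ otherwise.
The second case occurs precisely when $A$ is {\em symmetrizable}, that is, $DA$ is symmetric for some
invertible diagonal matrix~$D$.
\end{example}

We shall see that all ramification comes from symmetry, provided that we allow symmetry between
groups of indices. A set partition $\pi=\{I_1,\ldots,I_k\}$ of $[n]$, with $k=|\pi|\geq 2$ blocks, is
{\em reciprocal} for $A$ if there are vectors $u_a,v_a$, indexed by $I_a$, and a symmetric $k\times k$
matrix $S=(s_{ab})$ with
\begin{equation}\label{eq:recip}
 A_{I_a,I_b} \,=\, s_{ab}\,u_a v_b^T \qquad \hbox{for all } a\neq b .
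\end{equation}
The diagonal blocks of $A$ are arbitrary. A reciprocal partition is {\em maximal} if no proper refinement
of it is reciprocal. Our main result says that every irreducible matrix satisfies
\begin{equation}\label{eq:rank}
 \rank(d\varphi_A) \,\,=\,\, n^2-n+1\,-\sum_{\pi \text{ maximal}} \binom{|\pi|-1}{2}.
\end{equation}
Thus $A$ is ramified if and only if it has a reciprocal partition with at least three blocks.

We begin in Section \ref{sec2} with the case $n=4$, where cuts first appear. In Section \ref{sec3} we prove
(\ref{eq:rank}), describe $\cN(A)$ explicitly, and extend both results to reducible matrices.
Section \ref{sec4} has two applications. For $n\geq 4$, the singular locus of the image of $\varphi$ has
$2^{n-1}-n$ irreducible components. Near an irreducible matrix, recovery from principal minors is
H\"older continuous with sharp exponent $1$ or $1/2$.

\section{Four-by-four Matrices}\label{sec2}

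We call a triple $\{i,j,k\}$ {\em balanced} if $a_{ij}a_{jk}a_{ki}=a_{ji}a_{kj}a_{ik}$.
A partition {\em separates} the triple if $i,j,k$ lie in three different blocks.
By (\ref{eq:recip}), every triple separated by a reciprocal partition is balanced.
This is a quick test for ruling out partitions.

\begin{example}[A matrix with a cut]\label{ex:four}
The following irreducible matrix has the cut $12\,|\,34$:
$$ A \,=\, \begin{bmatrix} a&1&1&1\\ 1&b&s&s\\ 1&t&c&y\\ 1&t&w&d \end{bmatrix}. $$
Its principal minors are the partial derivatives, with respect to $a,b,c,d$, of
$$ \det(A) \,=\, (ab-1)(cd-yw)\,-\,(b-s-t+ast)(c+d-y-w). $$
They are unchanged if we swap $s$ with $t$, or $y$ with $w$. So we usually see four points in one
fiber of $\varphi$. Ramification occurs when these points collide.

If $s\neq t$ and $y\neq w$, then no triple containing $1$ is balanced. Hence no reciprocal partition has
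three or more blocks, and (\ref{eq:rank}) gives the generic rank $13$.
If $s=t$ then $1\,|\,2\,|\,34$ is reciprocal, and $\partial/\partial s-\partial/\partial t$ lies in $\cN(A)$.
If $y=w$ then $12\,|\,3\,|\,4$ is reciprocal. Either equation alone lowers the rank to $12$.
When both hold, $A$ is symmetric, and the rank drops to $10$.
\end{example}

The value $11$ was skipped in this example. It is skipped for all irreducible matrices.

\begin{proposition}\label{prop:four}
Let $A$ be an irreducible $4\times 4$ matrix. If $A$ is symmetrizable then $d\varphi_A$ has rank $10$.
Otherwise, the rank is $12$ if $A$ has a reciprocal partition with three blocks, and $13$ if it has none.
\end{proposition}

\begin{proof}
We use the results of Section \ref{sec3}. The partition into singletons is reciprocal exactly when $A$ is
symmetrizable. By (\ref{eq:rank}), it suffices to show that this happens whenever $A$ has two distinct
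reciprocal partitions with three blocks. Together they separate at least three triples, and three triples
in $[4]$ share an index $o$. By Lemma \ref{lem:invariance} and the normalization (\ref{eq:normal}), we may
replace $A$ by a matrix whose off-diagonal entries in row and column $o$ equal $1$. All triples through
$o$ are balanced, so that matrix is symmetric.
\end{proof}

\section{Reciprocal Partitions}\label{sec3}

In this section we work over any infinite field. Condition (\ref{eq:recip}) can be written as
\begin{equation}\label{eq:USV}
 A \,=\, B+USV^T,
\end{equation}
where $B$ is block diagonal, and the $n\times k$ matrices $U,V$ have the columns $u_a,v_a$, padded
with zeros. Suppose that $A$ is irreducible. Then the graph of nonzero off-diagonal entries of $S$ is
connected, and each $u_a$ and $v_a$ is nonzero and unique up to scaling. A rescaling keeps $S$ symmetric
only if the ratio of the factors applied to $u_a$ and $v_a$ is independent of $a$. Hence the space
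$$ \cN_\pi(A) \,=\, \{\, U\Omega V^T \,:\, \Omega \hbox{ is an alternating $k\times k$ matrix}\,\} $$
depends only on $A$ and $\pi$. For $n\geq2$, each partition $i\,|\,[n]\backslash i$ is reciprocal, and the
corresponding $n$ spaces span $\cT(A)$.

For an arbitrary matrix $A$, we write $i\preceq j$ if its digraph has a path from $i$ to $j$, possibly of
length zero. We write $i\prec j$ if $i\preceq j$ but $j\not\preceq i$.

\begin{theorem}\label{thm:main}
If $A$ is irreducible, then $\cN(A)$ is the sum of the spaces $\cN_\pi(A)$ over all reciprocal partitions
$\pi$, and the rank of $d\varphi_A$ is given by (\ref{eq:rank}).

In general, let $J_1,\ldots,J_r$ be the strongly connected components of $A$. A matrix $X$ lies in $\cN(A)$
if and only if $X_{J_a}\in\cN(A_{J_a})$ for all $a$, and $X_{ji}=0$ whenever $i\prec j$. Therefore
$$ \rank(d\varphi_A) \,=\, \sum_{a=1}^r \rank(d\varphi_{A_{J_a}}) \,+\, \#\{(i,j): i\prec j\}. $$
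\end{theorem}

\begin{example}
An irreducible symmetric matrix has one maximal partition, into singletons. The rank is
$n^2-n+1-\binom{n-1}{2}=\binom{n+1}{2}$. For $n\geq3$ this matrix is ramified, although it generally
has no cut.

Next, let the digraph of $A$ be a directed $n$-cycle with $n\geq4$. This matrix has many cuts.
If $\pi$ is reciprocal, then $A_{I_a,I_a^c}$ has rank one, so exactly one arc leaves each block.
The connected graph of $S$ then has all degrees equal to one. Hence $|\pi|=2$, and $A$ is not ramified.

Finally, suppose that deleting one vertex $i$ disconnects the underlying undirected graph of an
irreducible matrix into $I_1$ and $I_2$. Then $i\,|\,I_1\,|\,I_2$ is reciprocal, so the matrix is ramified,
whatever the values of its nonzero entries.
\end{example}

\begin{example}[$n=5$]
Several partitions can contribute to (\ref{eq:rank}). Take $s\neq t$ and
$$ A \,=\, \begin{bmatrix} *&1&1&1&1\\ 1&*&y&s&s\\ 1&y&*&s&s\\ 1&t&t&*&w\\ 1&t&t&w&* \end{bmatrix}. $$
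The only balanced triples through $1$ are $123$ and $145$. The reciprocal partitions with at least three
blocks are $145\,|\,2\,|\,3$ and $123\,|\,4\,|\,5$. The rank equals $21-1-1=19$.
\end{example}

We prepare for the proof of Theorem \ref{thm:main}. Let $Z=\diag(z_1,\ldots,z_n)$ be a diagonal matrix of
unknowns, and set $G=(A+Z)^{-1}$. The coefficients of $\det(A+Z)$ are the principal minors of $A$.
Differentiating in the direction $X$, we find
\begin{equation}\label{eq:trace}
 X\in\cN(A) \quad\Longleftrightarrow\quad \tr(GX)=0 \hbox{ identically in } z.
\end{equation}
The entry $G_{ij}$ is nonzero if and only if $i\preceq j$. Indeed, its expansion in the $z_m^{-1}$ is a sum
over walks from $i$ to $j$, and the monomial of a shortest path arises from no other walk.

\begin{lemma}\label{lem:invariance}
Consider the operations $A\mapsto A+D$, $\,A\mapsto D'AD''$, and $A\mapsto A^{-1}$ (when defined), where
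$D,D',D''$ are diagonal and $D',D''$ are invertible. Their differentials carry $\cN(A)$ onto the kernel at
the new matrix. If $A$ is irreducible, then they preserve the set of reciprocal partitions, and their
differentials carry each $\cN_\pi(A)$ onto its counterpart. Moreover, $\cN_\pi(A)\subseteq\cN(A)$.
\end{lemma}

\begin{proof}
For each operation, the new principal minors are regular functions of the old ones near $\varphi(A)$,
and conversely. For inversion this is Jacobi's identity $\det((A^{-1})_I)=\det(A_{I^c})/\det(A)$.
This proves the first assertion.

The second assertion needs proof only for inversion. Let $A$ in (\ref{eq:USV}) be invertible.
By changing $s_{aa}$, we may add any multiple of $u_av_a^T$ to the block $B_a$. If all of the resulting blocks
were singular, then $B_a$ would have a left kernel vector orthogonal to $u_a$, or a right kernel vector
orthogonal to $v_a$. Either one extends by zero to a kernel vector of $A$. So we may assume that $B$ is
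invertible. The matrix $\Lambda=V^TB^{-1}U$ is diagonal, and $L=({\rm Id}_k+S\Lambda)^{-1}$ exists because
$\det(A)=\det(B)\det({\rm Id}_k+S\Lambda)$. Put $\hat U=B^{-1}U$ and $\hat V^T=V^TB^{-1}$. Then
$$ A^{-1}=B^{-1}-\hat U(LS)\hat V^T,\qquad A^{-1}U=\hat UL,\qquad V^TA^{-1}=L^T\hat V^T. $$
Since $LS$ is symmetric, $\pi$ is reciprocal for $A^{-1}$. The differential of inversion sends $U\Omega V^T$
to $-\hat U(L\Omega L^T)\hat V^T$, so it maps $\cN_\pi(A)$ onto $\cN_\pi(A^{-1})$.

Finally, $V^TA^{-1}U=\Lambda L$ is symmetric. Hence $\tr(A^{-1}U\Omega V^T)=0$ for alternating $\Omega$.
The same holds with $A+Z$ in place of $A$, and (\ref{eq:trace}) gives $\cN_\pi(A)\subseteq\cN(A)$.
\end{proof}

We use the lemma to put an irreducible matrix in general position. Removing zeros by a diagonal shift
and inversion is a known device \cite{HL,CGGR}. Identity (\ref{eq:ext}) below is an instance of the
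rank-one extension property of Aravind et al.~\cite{ACG}. The arguments with modules are modeled on
Gallai's work on comparability graphs \cite{Gal}.

Let $A$ be irreducible and $n\geq2$. Consider the following rational functions, for distinct indices:
\begin{equation}\label{eq:list}
 G_{ij},\qquad G_{ij}G_{jk}G_{ki}-G_{ji}G_{kj}G_{ik},\qquad G_{ik}G_{jl}-G_{il}G_{jk}.
\end{equation}
Choose a point $z$ at which $G$ is defined, and at which none of these functions vanishes unless it
vanishes identically. After a diagonal shift of $A$, this point is $z=0$. The matrix $C=A^{-1}=(c_{ij})$ has no
zeros off the diagonal. Fix any index $o$, and put $E=[n]\backslash\{o\}$. After scaling rows and columns,
\begin{equation}\label{eq:normal}
 c_{op}=c_{po}=1 \qquad\hbox{for all } p\in E.
\end{equation}
If a function in (\ref{eq:list}) vanishes at $z=0$, then so do its partial derivatives. We compute these using
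$\partial G_{ij}/\partial z_m=-G_{im}G_{mj}$. Let $p,q,l,m\in E$ be distinct. The cubic for the triple
$\{o,p,q\}$ yields
\begin{equation}\label{eq:bal}
 c_{pq}=c_{qp} \quad\Longrightarrow\quad
 c_{pm}c_{mq}-c_{qm}c_{mp} \,=\, c_{pq}\bigl((c_{pm}-c_{mp})-(c_{qm}-c_{mq})\bigr).
\end{equation}
The minor with rows $p,q$ and columns $o,l$, and the one with rows and columns exchanged, yield
\begin{equation}\label{eq:ext}
\begin{aligned}
 c_{pl}=c_{ql} &\quad\Longrightarrow\quad (c_{pm}-c_{qm})(c_{ml}-c_{pl})=0,\\
 c_{lp}=c_{lq} &\quad\Longrightarrow\quad (c_{mp}-c_{mq})(c_{lm}-c_{lp})=0.
\end{aligned}
\end{equation}

Now let $X\in\cN(C)$, and write $x_{ij}=X_{ij}/c_{ij}$ for $i\neq j$. The minors of size at most three give
\begin{equation}\label{eq:small}
 X_{ii}=0,\qquad x_{ij}=-x_{ji},\qquad
 x_{ij}+x_{jk}+x_{ki}=0 \,\hbox{ if $\{i,j,k\}$ is not balanced for $C$.}
\end{equation}
Subtracting a unique element of $\cT(C)$, we can arrange that $x_{op}=0$ for all $p\in E$. We then call $X$
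{\em normalized}. Let $\Gamma$ be the graph on $E$ in which $pq$ is an edge if $c_{pq}\neq c_{qp}$.

\begin{lemma}\label{lem:local}
The following rules hold for every normalized $X\in\cN(C)$.
\begin{enumerate}
\item[\rm(a)] If $pq$ is an edge, then $x_{pq}=0$.
\item[\rm(b)] If $pq$ is an edge and $m$ is adjacent to neither $p$ nor $q$, then $c_{pm}=c_{qm}$ and $x_{pm}=x_{qm}$.
\item[\rm(c)] If $x_{pq}\neq0$ and $m$ is adjacent to both $p$ and $q$, then $c_{pm}=c_{qm}$ and $c_{mp}=c_{mq}$.
\item[\rm(d)] If four vertices induce a path in $\Gamma$, then $x$ vanishes on all pairs among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (a) is (\ref{eq:small}) for the triple $\{o,p,q\}$.

For (b), apply (\ref{eq:bal}) to the pair $p,m$ with third index $q$. This gives
$(c_{pq}-c_{qp})(c_{qm}-c_{pm})=0$, so $c_{pm}=c_{qm}$. The triple $\{p,q,m\}$ is not balanced, so
(\ref{eq:small}) and (a) give $x_{pm}=x_{qm}$.

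In (c), rule (a) shows that $c_{pq}=c_{qp}$ and $x_{pq}+x_{qm}+x_{mp}\neq0$. Hence $\{p,q,m\}$ is balanced.
Thus $c_{pm}/c_{mp}$ and $c_{qm}/c_{mq}$ have a common value $\lambda\neq1$. The left side of the equation in
(\ref{eq:bal}) is zero, so $(\lambda-1)(c_{mp}-c_{mq})=0$. This proves (c).

For (d), let the edges of the path be $ap,\,pm,\,mq$. By (b), we have $x_{pq}=x_{aq}=x_{am}$ and
$c_{pq}=c_{aq}=c_{am}$. Call the last value $\alpha$, and suppose that $x_{pq}\neq0$. Apply (c) to the pair
$p,q$ with neighbor $m$, and to the pair $a,m$ with neighbor $p$. We obtain
$$ c_{pa}=c_{pm}=c_{qm}=\beta \qquad\hbox{and}\qquad c_{ap}=c_{mp}=c_{mq}=\beta', $$
where $\beta\neq\beta'$ because $pm$ is an edge. Now use (\ref{eq:ext}), with $(m,a)$ in place of $(l,m)$.
It says that $(\beta-\alpha)^2=(\beta'-\alpha)^2=0$, a contradiction.
\end{proof}

A vertex $l\notin M$ is {\em uniform} on a set $M\subseteq E$ if the pair $(c_{lp},c_{pl})$ is the same for all
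$p\in M$. We call $M$ a {\em module} if every $l\in E\backslash M$ is uniform on $M$. The next lemma passes
from the local rules to a global decomposition.

\begin{lemma}\label{lem:module}
If $X\in\cN(C)$ is normalized and $x_{pq}\neq0$, then there is a module $M$ such that $p$ and $q$ lie in
different connected components of the induced graph $\Gamma[M]$.
\end{lemma}

\begin{proof}
By (a), the vertices $p$ and $q$ are not adjacent. Let $W$ be their set of common neighbors, and let
$R=E\backslash W$. Suppose that $\Gamma[R]$ contains a path from $p$ to $q$. A shortest one,
$p=p_0,p_1,\ldots,p_h=q$, is induced and has $h\geq3$. Rule (b) gives
$x_{pp_2}=x_{pp_3}=\cdots=x_{pq}\neq0$. This contradicts (d) for $p_0,p_1,p_2,p_3$.
Hence $p$ and $q$ lie in different components $P$ and $Q$ of $\Gamma[R]$. By (b), we have
$x_{p'q'}=x_{pq}\neq0$ for all $p'\in P$ and $q'\in Q$.

We claim that each $l\in W$ is uniform on $P\cup Q$. Suppose that $p'p''$ is an edge in $P$, and that $l$ is
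adjacent to $p'$ but not to $p''$. Then $p'',p',l,q$ induce a path with $x_{p'q}\neq0$, contrary to (d).
Since $P$ is connected, $l$ is adjacent to all of $P$, and likewise to all of $Q$. Rule (c), applied to the
pairs in $P\times Q$, now proves the claim.

Set $R'=R\backslash(P\cup Q)$, and define
$$ M \,=\, P\,\cup\, Q\,\cup\,\{\,m\in R' \,:\, c_{pm}\neq c_{qm}\,\}. $$
Let $l\in E\backslash M$. If $l\in W$, then $l$ is uniform on $P\cup Q$ by the claim. Otherwise $l\in R'$ has no
neighbor in $P\cup Q$ and satisfies $c_{pl}=c_{ql}$, so the same conclusion follows from (b).
Every $m\in M\cap R'$ is adjacent to neither $p$ nor $q$, so it satisfies both $c_{pm}\neq c_{qm}$ and
$c_{mp}\neq c_{mq}$. Hence (\ref{eq:ext}) gives $c_{ml}=c_{pl}$ and $c_{lm}=c_{lp}$. This shows that $M$ is a module.
Since $M\subseteq R$, there is no path from $p$ to $q$ in $\Gamma[M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
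Let $A$ be irreducible. The case $n=1$ is trivial. For $n\geq2$, Lemma \ref{lem:invariance} allows us to replace
$A$ by the matrix $C$ above.

We first translate partitions into modules. Let $M$ be a module such that $\Gamma[M]$ is disconnected.
Let $\pi(M)$ be the partition whose blocks are $I_0=[n]\backslash M$ and the components $I_1,I_2,\ldots$ of
$\Gamma[M]$. This partition is reciprocal. Indeed, by (b), the entries of $C$ in $I_a\times I_b$ and $I_b\times I_a$
have a common value $s_{ab}$ for distinct $a,b\geq1$. To obtain (\ref{eq:recip}), take $u_a=v_a=(1,\ldots,1)^T$
and $s_{0a}=s_{a0}=1$ for $a\geq1$. For $u_0$ and $v_0$, take $(c_{mp})_{m\in I_0}$ and $(c_{pm})_{m\in I_0}$, with any
$p\in M$.

Conversely, let $\pi$ be reciprocal with at least three blocks, and let $M$ be the complement of the block
containing $o$. For $m\notin M$, the ratios $c_{mp}/c_{op}$ and $c_{pm}/c_{po}$ are independent of $p\in M$, by
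(\ref{eq:recip}). So $M$ is a module. If $p,q\in M$ lie in different blocks, then $\{o,p,q\}$ is balanced, so
$pq$ is not an edge. Thus $\Gamma[M]$ is disconnected and $\pi(M)$ refines $\pi$. In particular, $\pi=\pi(M)$ if
$\pi$ is maximal.

Next we show that a triple $\{o,p,q\}$ is separated by at most one maximal partition. Suppose that
$\pi(M)$ and $\pi(M')$ both separate it. The modules $M$ and $M'$ intersect, so $M\cup M'$ is a module.
A vertex in $M'\backslash M$ is not adjacent to both $p$ and $q$, because these lie in different components of
$\Gamma[M']$. That vertex is uniform on $M$, so it has no neighbor in $M$. The same holds with $M$ and $M'$
exchanged. Therefore all components of $\Gamma[M]$ and of $\Gamma[M']$ are components of $\Gamma[M\cup M']$.
Hence $\pi(M\cup M')$ refines both partitions. If both are maximal, then they are equal.

Now let $X\in\cN(C)$ be normalized. If $x_{pq}\neq0$, then Lemma \ref{lem:module} shows that $\{o,p,q\}$ is
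separated by a reciprocal partition, and hence by a unique maximal one. If $I_a$ and $I_b$ are the blocks of
that partition containing $p$ and $q$, then $x$ is constant on $I_a\times I_b$, by (b). So $X$ is a linear
combination of the matrices
\begin{equation}\label{eq:basis}
 {\bf 1}_{I_a}{\bf 1}_{I_b}^T-{\bf 1}_{I_b}{\bf 1}_{I_a}^T \,\in\, \cN_\pi(C),
\end{equation}
where $\pi$ is maximal and $\{I_a,I_b\}$ is a pair of its blocks that do not contain $o$. These matrices are
normalized, they lie in $\cN(C)$ by Lemma \ref{lem:invariance}, and their supports are disjoint.
They thus form a basis of a complement of $\cT(C)$ in $\cN(C)$. Each maximal $\pi$ contributes
$\binom{|\pi|-1}{2}$ basis elements. This proves the theorem for irreducible matrices.

Finally, let $A$ be arbitrary. If $X$ satisfies the stated conditions, then
$\tr(GX)=\sum_a\tr(G_{J_a}X_{J_a})=0$, so $X\in\cN(A)$. Conversely, let $X\in\cN(A)$. Clearly
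$X_{J_a}\in\cN(A_{J_a})$. Choose a diagonal matrix $D$ such that $C=(A+D)^{-1}$ has $c_{ij}\neq0$ exactly when
$i\preceq j$. The matrix $Y=CXC$ lies in $\cN(C)$. The minors of size one and two give
$c_{ij}Y_{ji}+c_{ji}Y_{ij}=0$. Hence $Y_{ji}=0$ whenever $i\prec j$. For such $i$ and $j$, consider
$$ X_{ji} \,=\, \sum_{k,l}\,(A+D)_{jk}\,Y_{kl}\,(A+D)_{li}. $$
If the outer factors of a summand are nonzero, then $l\preceq i\prec j\preceq k$, and so $Y_{kl}=0$.
Thus $X_{ji}=0$.
\end{proof}

\section{Singularities and Stability}\label{sec4}

We now work over $\CC$, and we assume $n\geq4$. The image $\cV_n=\varphi(\CC^{n\times n})$ is a closed
subvariety of $\CC^{2^n-1}$, by a theorem of Lin and Sturmfels \cite{LS}. Let ${\rm Sym}$ be the space of
symmetric matrices, and let ${\rm Cut}_I$ be the irreducible variety of matrices that have the cut $I\,|\,I^c$.

\begin{theorem}\label{thm:sing}
The singular locus of $\,\cV_n$ has $2^{n-1}-n$ irreducible components. One is $\varphi({\rm Sym})$, of dimension
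$\binom{n+1}{2}$. The others are the varieties $\varphi({\rm Cut}_I)$, of dimension $|I|^2+|I^c|^2+n-1$, one for
each bipartition $I\,|\,I^c$ with both parts of size at least two.
\end{theorem}

\begin{example}
The variety $\cV_4$ has dimension $13$. Its singular locus has three components of dimension $11$ and one of
dimension $10$. Two branches of $\cV_4$ meet at a general point of $\varphi({\rm Cut}_{12})$. They are exchanged
by swapping $y$ and $w$ in Example \ref{ex:four}. The $21$-dimensional variety $\cV_5$ has ten singular
components of dimension $17$ and one of dimension $15$.
\end{example}

The proof combines Theorem \ref{thm:main} with Loewy's theorem \cite[Theorem 1]{Loe}: {\em if $n\geq4$ and $A$ is
irreducible and has no cut, then every matrix with the same principal minors is diagonally similar to $A$
or to $A^T$.}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $\cQ$ be the affine quotient of $\CC^{n\times n}$ by diagonal similarity. We recall its standard
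properties; see \cite{LP}. It is a normal variety, and its coordinate ring is generated by the products of
entries along directed cycles, including loops. If $A$ is irreducible, then the fiber over $[A]\in\cQ$ is the
orbit of $A$, and $[A]$ is a smooth point with tangent space $\CC^{n\times n}/\cT(A)$.

The map $\cQ\to\cV_n$ is finite, as shown in \cite{LS}. Here is a short argument. The vertices of a shortest
cycle in the digraph of a matrix index a nonzero principal minor. So the principal minors, which are
homogeneous, vanish simultaneously only at the vertex of the cone $\cQ$. This implies finiteness.
For the same reason, $\varphi$ is finite on ${\rm Sym}$. Hence the sets in the theorem are closed and irreducible.
They have the stated dimensions, since ${\rm Cut}_I$ has dimension $|I|^2+|I^c|^2+2(n-1)$ and its general
member is irreducible.

Let $\tau$ be the involution of $\cQ$ given by transposition. By Loewy's theorem, the finite map
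$\nu:\cQ/\tau\to\cV_n$ is birational. So $\nu$ is the normalization, and it is an isomorphism over the smooth
locus of $\cV_n$.

We first show that the listed sets are singular. It suffices to consider their general points.
Let $A\in{\rm Sym}$ be general. On the tangent space of $\cQ$ at the fixed point $[A]$, the $(-1)$-eigenspace of
$\tau$ has dimension $\binom n2-(n-1)\geq3$. So $\tau$ does not act as a reflection, and $\cQ/\tau$ is singular there.
Hence $\varphi(A)$ is singular. Next, a general $A\in{\rm Cut}_I$ has a partner $A'$, its cut-transpose in the
terminology of \cite{CGGR}:
$$ A=\begin{bmatrix} A_1& pq^T\\ rs^T& A_2\end{bmatrix},\qquad
   A'=\begin{bmatrix} A_1& pr^T\\ qs^T& A_2^T\end{bmatrix}. $$
We have $\varphi(A)=\varphi(A')$, because
\begin{equation}\label{eq:cut}
 \det(A+Z)=\det(A_1+Z_I)\det(A_2+Z_{I^c})-\bigl(s^T\adj(A_1+Z_I)\,p\bigr)\bigl(q^T\adj(A_2+Z_{I^c})\,r\bigr).
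\end{equation}
Passing from $A$ to $A'$ fixes the two cycle products of a triple with two indices in $I$. It swaps them for a
triple with two indices in $I^c$. No triple is balanced for general $A$, so $[A']$ is neither $[A]$ nor $[A^T]$.
Thus $\varphi(A)$ has at least two preimages under $\nu$, and it is singular.

Now suppose that $\varphi(A)$ lies in none of the listed sets. A reducible matrix has the same principal minors as
a block diagonal matrix, and the latter has a cut since $n\geq4$. A symmetrizable complex matrix is diagonally
similar to a symmetric one. So $A$ is irreducible, has no cut, and is not symmetrizable. A reciprocal
partition with at least three blocks either consists of singletons or has a block that defines a cut.
Hence $\cN(A)=\cT(A)$, by Theorem \ref{thm:main}. Moreover $[A]\neq[A^T]$, since $A^T=DAD^{-1}$ would make $DA$
symmetric. By Loewy's theorem, the fiber of $\nu$ over $\varphi(A)$ is one point. That point is smooth, and the
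differential of $\nu$ is injective there. By Nakayama's lemma, the finite surjection $\nu$ is an isomorphism
over a neighborhood of $\varphi(A)$. So $\varphi(A)$ is a smooth point.

It remains to exclude inclusions among the listed sets. Arrange the principal minors of $A$ in a matrix
$F_I(A)$ with entries $\det(A_{K\cup L})$, where $K\subseteq I$ and $L\subseteq I^c$. By (\ref{eq:cut}), this matrix has rank at
most two on ${\rm Cut}_I$. Let $A$ be the adjacency matrix of two disjoint undirected edges that both join $I$ to
$I^c$. Then $F_I(A)$ has rank four. Hence $\varphi({\rm Sym})\not\subseteq\varphi({\rm Cut}_I)$. Given another bipartition
$J\,|\,J^c$, we can choose one of the two edges inside $J$ or inside $J^c$. Then $A\in{\rm Cut}_J$, so
$\varphi({\rm Cut}_J)\not\subseteq\varphi({\rm Cut}_I)$. Finally, the discriminant $(c_+-c_-)^2$ from Example \ref{ex:three} is a
polynomial in the principal minors. It vanishes on ${\rm Sym}$ but not on ${\rm Cut}_I$. There are $2^{n-1}-n-1$
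bipartitions, so the count follows.
\end{proof}

We close by returning to real matrices. Write $\mathcal{O}(A)$ for the orbit of $A$ under diagonal similarity.
Ramification makes recovery less stable, but the exponent is the same at all ramified matrices.

\begin{proposition}\label{prop:holder}
Let $A$ be an irreducible real matrix of any size. Put $\gamma=1/2$ if $A$ has a reciprocal partition with at
least three blocks, and $\gamma=1$ otherwise. There is a constant $\kappa$ such that all real matrices $B$ near $A$
satisfy
$$ {\rm dist}(B,\mathcal{O}(A)) \,\leq\, \kappa\,\|\varphi(B)-\varphi(A)\|^\gamma . $$
The exponent $\gamma$ cannot be increased.
\end{proposition}

\begin{proof}
The operations in Lemma \ref{lem:invariance} commute with diagonal similarity, and they act by local
diffeomorphisms on matrices and on vectors of minors. So we may assume that $A=C$ satisfies
(\ref{eq:normal}). After a diagonal similarity near the identity, $B$ lies in the slice where $b_{op}=1$ for all
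$p\in E$. Put $\eta=\|\varphi(B)-\varphi(C)\|$. The minors of size at most three show that $b_{ii}=c_{ii}+O(\eta)$,
that $b_{po}=1+O(\eta)$, and that
$$ b_{pq}b_{qp}=c_{pq}c_{qp}+O(\eta),\qquad b_{pq}+b_{qp}=c_{pq}+c_{qp}+O(\eta). $$
Hence $(b_{pq}-c_{pq})(b_{pq}-c_{qp})=O(\eta)$. Since $B$ is near $C$, we get $B-C=O(\eta^{1/2})$.

If $\gamma=1$, then Theorem \ref{thm:main} says that $\varphi$ is an immersion on the slice at $C$. This gives the
exponent $1$ and no larger one. If $\gamma=1/2$, take $B=C+\epsilon X$ with $X$ as in (\ref{eq:basis}).
Then $\eta=O(\epsilon^2)$, while the distance to the orbit has order $\epsilon$, because $X\notin\cT(C)$.
\end{proof}

Consider $m$ independent samples from a DPP (\ref{eq:dpp}) whose matrix lies near an irreducible matrix $A$
with positive principal minors. The empirical frequencies estimate the principal minors with error of order
$m^{-1/2}$. By Proposition \ref{prop:holder}, if the true matrix is $A$, then least squares over a small
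neighborhood recovers its orbit with error $O_P(m^{-\gamma/2})$. If $A$ is ramified and
$X\in\cN(A)\backslash\cT(A)$, then the distributions of $A$ and $A+\epsilon X$ have Kullback--Leibler divergence
$O(\epsilon^4)$. No test can tell them apart when $\epsilon=o(m^{-1/4})$. In particular, for $n\geq3$, an irreducible
symmetric matrix can be estimated at rate $m^{-1/2}$ within the symmetric model \cite{BMRU}, but the
nonsymmetric model resolves it only to order $m^{-1/4}$.

\end{document}
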